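\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Non-Unirationality of Severi's Correspondence]
{Non-Unirationality of Severi's Correspondence in a Quadratic Range of Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of irreducible nodal plane curves of degree $d\geq 3$ and genus $g$
with labelled nodes is not unirational when $10g\leq d^2-27d+70$.
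The proof combines the monodromy of the nodes with a Riemann-Roch congruence of Koll\'ar and Zhuang.
We also bound the dimension of the maximal rationally connected quotient from below,
and extend the non-unirationality to a larger range for curves with labelled branches.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_{d,g}$ be the Severi variety of irreducible complex plane curves of degree $d$ and geometric genus $g$
whose singularities are nodes. Such a curve has
$$\delta=\frac{(d-1)(d-2)}{2}-g$$
nodes. The variety $V_{d,g}$ is smooth of dimension $3d+g-1$, and it is irreducible by a theorem of Harris \cite{Har}.
The classical way to write down its general member is to choose the nodes first.
This leads to Severi's correspondence
$$\Sigma_{d,g}=\{(C,p_1,\dots,p_\delta):\ C\in V_{d,g},\ \ p_1,\dots,p_\delta \text{ are the nodes of } C\}.$$
A node at a given point imposes three linear conditions on $C$.
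When $3\delta\leq d(d+3)/2$ and $(d,\delta)\neq(6,9)$, the nodes can be taken in general position
(see Arbarello-Cornalba \cite{Arb-Cor} and Treger \cite{Tre}).
Then $\Sigma_{d,g}$ is birational to a projective bundle over $(\bP^2)^\delta$, so it is rational.
This is how Severi \cite{Sev} obtained the unirationality of $\cM_g$ for $g\leq 10$;
see Verra \cite{Ver} for the history.
In terms of the genus the inequality reads $3g\geq d^2-6d+3$.
For smaller $g$ the nodes are in special position, and one is left with the following

\begin{Problem}
Let $3g<d^2-6d+3$. Can the special configurations of nodes still be parametrized by rational functions?
In other words, is $\Sigma_{d,g}$ unirational?
\end{Problem}

The negative answers known to us come from the moduli of curves.
If $g\leq \frac32 d-3$, then $V_{d,g}$ dominates $\cM_g$ by Brill-Noether theory.
The space $\cM_g$ is of general type for $g\geq 24$ by Harris-Mumford \cite{Har-Mum} and Eisenbud-Harris \cite{Eis-Har},
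for $g=22,23$ by Farkas-Jensen-Payne \cite{Far-Jen-Pay},
and for $g=19,20,21$ by a recent preprint of Farkas \cite{Far}.
In these cases neither $V_{d,g}$ nor $\Sigma_{d,g}$ is unirational.
This argument needs $g$ to be at most linear in $d$, and it says nothing in small genus.
In this paper we answer Problem 1 for all $g$ from $0$ up to about $d^2/10$.

For $k\leq\delta$, let $\Sigma^k_{d,g}$ be the variety of curves in $V_{d,g}$ together with an ordered set of $k$ distinct nodes.
Thus $\Sigma_{d,g}=\Sigma^\delta_{d,g}$. Throughout the paper we write
$$n=3d+g-9=\dim V_{d,g}-\dim\PGL_3.$$
For $d\geq 3$ we have
\begin{equation}\label{eqn:Range}
\delta\geq 4n+2 \quad\Longleftrightarrow\quad 10g\leq d^2-27d+70,
\end{equation}
and these conditions force $d\geq 25$. We prove:

\begin{Theorem}\label{thm:Main}
Let $d\geq 3$ and $10g\leq d^2-27d+70$. For every $k$ with $4n+2\leq k\leq\delta$,
a smooth projective model of $\Sigma^k_{d,g}$ carries a nonzero holomorphic form of positive degree.
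In particular $\Sigma_{d,g}$ is not rationally connected and not unirational.
\end{Theorem}

For example, $V_{d,0}$ is unirational for every $d$.
By Theorem \ref{thm:Main}, no rational parametrization of it makes more than $12d-35$
of the $(d-1)(d-2)/2$ nodes rational functions of the parameters, once $d\geq 25$.

The proof does not use the canonical class, so it needs no control of the singularities of a compactification.
The number of nodes is quadratic in $d$, while $n$ is linear in $d$ and $g$.
Hence the group that permutes the labels is very large compared with the dimension.
Koll\'ar and Zhuang \cite{Kol-Zhu} showed that a large abelian $p$-group of automorphisms forces $\chi(\cO)$ to be divisible by $p$,
by comparing the sizes of the orbits with the denominator of the Todd class
(see also Haution \cite{Hau}, and Esser-Ji-Moraga \cite{Ess-Ji-Mor} for actions of symmetric groups on Fano varieties).
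This congruence is the main input, and it is theirs.
We include a proof of the case we need in \S\ref{sec:RR}.

We can also measure the failure of rational connectedness.
Let $W_{d,g}$ be a smooth projective model of $\Sigma_{d,g}/\PGL_3$; it has dimension $n$.
Let $R_{d,g}$ be its maximal rationally connected quotient \cite{Cam, Kol-Miy-Mor}.

\begin{Theorem}\label{thm:MRC}
Let $d\geq 3$ and $10g\leq d^2-27d+70$. Then the symmetric group $S_\delta$ acts faithfully on $R_{d,g}$, and
$$\dim R_{d,g}\geq \frac{3g}{4}.$$
If moreover $18g\leq (d-8)^2$, then $\dim R_{d,g}\geq g$.
\end{Theorem}

So when $g/d$ is large and $18g\leq(d-8)^2$, the quotient accounts for almost all of the dimension of $W_{d,g}$.
For the proof we construct a degeneration of plane curves whose local monodromy on the nodes has large rank.
We then apply the fixed point method from the theory of essential dimension \cite{Buh-Rei, Rei-You}.

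One can label the branches as well as the nodes.
Let $\Sigma^+_{d,g}$ be the variety of points of $\Sigma_{d,g}$ together with an ordering of the two branches at each node.

\begin{Theorem}\label{thm:Branches}
Let $d\geq 4$ and $6g\leq d^2-15d+36$. Then $\Sigma^+_{d,g}$ is irreducible,
and a smooth projective model of it carries a nonzero holomorphic form of positive degree.
In particular it is not unirational.
\end{Theorem}

These results are not a complete solution of Problem 1.
We do not treat $\Sigma_{d,g}$ for $g$ between about $d^2/10$ and $d^2/3$, and we do not determine its Kodaira dimension.
The labels are essential to the method, which does not decide the better known question of whether $V_{d,g}$ itself is unirational.
For the labelled problem we expect the following.

\begin{Conjecture}
For $d$ sufficiently large and $3g<d^2-6d+3$, the variety $\Sigma_{d,g}/\PGL_3$ is of general type.
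\end{Conjecture}

\section{Symmetries of Severi's Correspondence}

In this section we construct a faithful action of a large symmetric group on a variety of dimension $n$,
and deduce Theorem \ref{thm:Main} from the Riemann-Roch theorem.

\subsection{Monodromy of the nodes}

The forgetful map $\Sigma^k_{d,g}\to V_{d,g}$ is finite and \'etale, so $\Sigma^k_{d,g}$ is smooth and quasi-projective.
The group $S_k$ acts on it by permuting the labels, and this action commutes with that of $\PGL_3$.
The next lemma is well known.

\begin{lemma}\label{lm:Monodromy}
The monodromy group of $V_{d,g}$ on the nodes is $S_\delta$. Hence every $\Sigma^k_{d,g}$ is irreducible.
\end{lemma}

\begin{proof}
For $g=0$ this is proved in \cite{Har}; see also \cite[\S 6E]{Har-Mor}.
For arbitrary $g$, recall that the nodes of a plane curve can be smoothed independently.
Near a curve $C\in V_{d,0}$, the closure of $V_{d,g}$ therefore has one smooth sheet for each set $I$ of $\delta$ nodes of $C$,
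and the nodes in $I$ are the ones that survive on this sheet.
Any permutation of $I$ is induced by a loop in $V_{d,0}$ that fixes the other nodes.
This loop preserves the sheet, so it can be pushed into $V_{d,g}$, where it induces the same permutation.
\end{proof}

\subsection{The quotient by the projective group}

\begin{lemma}\label{lm:Rigid}
Let $C\in V_{d,g}$ with $d\geq 2$. An element of $\PGL_3$ that fixes more than $d/2+1$ nodes of $C$ is the identity.
\end{lemma}

\begin{proof}
The fixed points of a nontrivial projective transformation lie in the union of a line and a point.
By B\'ezout's theorem a line contains at most $d/2$ nodes of $C$.
\end{proof}

Let $W^k_{d,g}$ be a smooth projective model of the field $\bC(\Sigma^k_{d,g})^{\PGL_3}$.
By equivariant resolution of singularities we may and do assume that $S_k$ acts regularly on it.
We take $W_{d,g}=W^\delta_{d,g}$.

\begin{lemma}\label{lm:Faithful}
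If $d/2+5\leq k\leq\delta$, then $\dim W^k_{d,g}=n$ and $S_k$ acts faithfully on $W^k_{d,g}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:Rigid}, all stabilizers of $\PGL_3$ on $\Sigma^k_{d,g}$ are trivial.
By Rosenlicht's theorem, the map $\Sigma^k_{d,g}\dashrightarrow W^k_{d,g}$ separates general orbits.
This gives the dimension.

The kernel of the action of $S_k$ is a normal subgroup, and $k\geq 5$.
If the kernel is nontrivial, it contains a $3$-cycle $\sigma$.
Then for a general $z\in\Sigma^k_{d,g}$ there is $\gamma\in\PGL_3$ with $\gamma z=\sigma z$.
This $\gamma$ fixes $k-3>d/2+1$ nodes, so $\gamma=1$. But $\sigma z\neq z$.
\end{proof}

\subsection{A Riemann-Roch congruence}\label{sec:RR}

The results of this subsection are a special case of those of Koll\'ar-Zhuang \cite{Kol-Zhu}.
Let $Y$ be an irreducible smooth projective variety of dimension $l$, with a faithful action of $A=(\bZ/2)^r$.

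\begin{lemma}\label{lm:Chern}
If $r\geq l$, then every Chern number of $Y$ is divisible by $2^{r-l}$.
\end{lemma}

\begin{proof}
On a projective variety with an action of $A$, call a Chow class {\em good} if it is represented by an $A$-invariant cycle.
Equivariant flat pullback and equivariant proper pushforward preserve good classes.

We claim that $c_1(L)\cap -$ also preserves them, for every equivariant line bundle $L$.
An invariant cycle is an integral combination of sums $\sum_{a\in A/H}aZ$,
where $Z$ is an irreducible subvariety and $H$ is its stabilizer.
The finite abelian group $H$ acts $\bC$-linearly on the space of rational sections of $L|_Z$,
so it has a nonzero eigenvector $s$. The divisor of $s$ is $H$-invariant.
Hence $\sum_{a\in A/H}a\,\mathrm{div}(s)$ is an invariant cycle, and it represents the intersection of $c_1(L)$ with the given sum.

Let $\pi:\bP(T_Y)\to Y$ be the projection. The Segre classes of $T_Y$ act by
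$$s_i(T_Y)\cap\alpha=\pi_*\big(c_1(\cO(1))^{l-1+i}\cap\pi^*\alpha\big),$$
so they preserve good classes. The Chern classes are integral polynomials in the Segre classes, and $[Y]$ is good.
Therefore every Chern number is the degree of an invariant zero-cycle.

The stabilizer of a point $y\in Y$ acts faithfully on $T_yY$, so its rank is at most $l$.
Thus the cardinality of every orbit is divisible by $2^{r-l}$.
\end{proof}

\begin{proposition}\label{prop:Chi}
If $r>2l$, then $\chi(Y,\cO_Y)$ is divisible by $2^{r-2l}$.
In particular $Y$ carries a nonzero holomorphic form of positive degree, and is not rationally connected.
\end{proposition}

\begin{proof}
The $l$-th Todd polynomial has integral coefficients after multiplication by $\prod_p p^{\lfloor l/(p-1)\rfloor}$,
where $p$ runs over the primes \cite[\S 1.7]{Hir}. The power of $2$ in this product is $2^l$.
The divisibility now follows from Lemma \ref{lm:Chern} and the Hirzebruch-Riemann-Roch theorem.
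Hence $\chi(Y,\cO_Y)\neq 1$, and $h^0(Y,\Omega^i_Y)=h^i(Y,\cO_Y)\neq 0$ for some $i>0$.
A rationally connected smooth projective variety has no such forms \cite{Kol-Miy-Mor}.
\end{proof}

\subsection{Non-unirationality}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Since $d\geq 25$, we have $k\geq 4n+2\geq 12d-34\geq d/2+5$.
By Lemma \ref{lm:Faithful}, $S_k$ acts faithfully on the $n$-dimensional variety $W^k_{d,g}$.
Disjoint transpositions generate a subgroup $(\bZ/2)^r\subset S_k$ with $r=\lfloor k/2\rfloor\geq 2n+1$.
By Proposition \ref{prop:Chi}, $W^k_{d,g}$ carries a nonzero holomorphic form of positive degree.
Its pullback under the dominant map $\Sigma^k_{d,g}\dashrightarrow W^k_{d,g}$ is nonzero,
and is holomorphic on every smooth projective model.
\end{proof}

\begin{corollary}
Let $d\geq 3$ and $10g\leq d^2-27d+70$.
\begin{enumerate}
\item Let $U\dashrightarrow V_{d,g}$ be a dominant map from a rationally connected variety.
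Then at most $12d+4g-35$ nodes of the corresponding curve over $\bC(U)$ are defined over $\bC(U)$.
\item The closure in $(\bP^2)^\delta$ of the set of ordered configurations of nodes of curves in $V_{d,g}$ is not unirational.
\end{enumerate}
\end{corollary}

\begin{proof}
If $k=4n+2=12d+4g-34$ nodes were defined over $\bC(U)$, the map would lift to $\Sigma^k_{d,g}$.
The lift would be dominant by Lemma \ref{lm:Monodromy}, contrary to Theorem \ref{thm:Main}.

For (2), note that $4\delta>d^2$ in our range.
By B\'ezout's theorem, two distinct curves in $V_{d,g}$ cannot have the same nodes.
Hence $\Sigma_{d,g}\to(\bP^2)^\delta$ is birational onto its image.
\end{proof}

\section{The Maximal Rationally Connected Quotient}

In this section we prove Theorem \ref{thm:MRC}. We assume (\ref{eqn:Range}) throughout,
and write $\Sigma$, $W$, $R$ for $\Sigma_{d,g}$, $W_{d,g}$, $R_{d,g}$.

\subsection{The action on the quotient}

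The maximal rationally connected fibration is canonical, so $S_\delta$ acts birationally on $R$.
After changing models we may assume that $W\to R$ is an equivariant morphism of smooth projective varieties.
The way we use this fibration follows Prokhorov-Shramov \cite{Pro-Shr}.

\begin{lemma}\label{lm:OnR}
The group $S_\delta$ acts faithfully on $R$.
\end{lemma}

\begin{proof}
Otherwise the alternating group $A_\delta$ acts trivially on $R$.
By Lemma \ref{lm:Faithful} it then acts faithfully on a general fiber $Y$ of $W\to R$.
The fiber is smooth and rationally connected, and $\dim Y\leq n-1$ because $W$ is not rationally connected.
On the other hand, $A_\delta$ contains a product of $\lfloor\delta/4\rfloor\geq n$ Klein four-groups.
This is a group $(\bZ/2)^r$ with $r\geq 2n>2\dim Y$, which contradicts Proposition \ref{prop:Chi}.
\end{proof}

By an {\em iterated Laurent field} we mean a field $K=\bC((t_1))\cdots((t_M))$.
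It is henselian for its valuation $v$ with residue field $\bC$ and value group $\bZ^M$, ordered lexicographically.
The values of the variables are positive and form a basis of the value group.
Every finite extension of $K$ is contained in one obtained by adjoining roots of the variables.
In particular it is abelian and has residue field $\bC$.

\begin{lemma}\label{lm:Fixed}
Let $K$ be an iterated Laurent field, let $C\in V_{d,g}(K)$, and let $L$ be the field generated over $K$ by the nodes of $C$.
If $\Gal(L/K)$ has a quotient isomorphic to $(\bZ/2)^m$, then $\dim R\geq m$.
\end{lemma}

\begin{proof}
A labelling of the nodes identifies the abelian group $A=\Gal(L/K)$ with a subgroup of $S_\delta$,
and defines an $A$-equivariant morphism $\Spec L\to\Sigma$.
Choose a smooth projective $S_\delta$-equivariant compactification $\overline{\Sigma}$ of $\Sigma$.
The morphism extends to the valuation ring of $L$.
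The group $A$ preserves this ring and acts trivially on its residue field.
Hence the image of the closed point is a fixed point of $A$ on $\overline{\Sigma}$.

We use the following theorem of Koll\'ar and Szab\'o \cite[Appendix]{Rei-You}:
if a finite abelian group fixes a smooth point of a complex variety,
then it has a fixed point on the target of every equivariant rational map from that variety to a proper variety.
Applied to $\overline{\Sigma}\dashrightarrow R$, it gives a fixed point $z\in R$.
By Lemma \ref{lm:OnR}, $A$ acts faithfully on $T_zR$.
Since $A$ is abelian, it contains a subgroup $(\bZ/2)^m$. Therefore $\dim R\geq m$.
\end{proof}

\subsection{A smooth curve and its vertical sections}

Fix $e\geq 1$ and distinct numbers $x_0,\dots,x_e\in\bC$.

\begin{lemma}\label{lm:Curve}
There are an iterated Laurent field $K$ and a smooth plane curve $C_0$ of degree $e$ over $K$ with the following properties.
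\begin{enumerate}
\item For $j\geq 0$ and $1\leq i\leq e-j$, the line $x=x_j$ meets $C_0$ transversally at a point $(x_j,y_{ij})$ with $y_{ij}\in K$.
The values $v(y_{ij})$ are distinct members of a basis of the value group.
\item A general complex line meets $C_0$ transversally in $K$-rational points.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a polynomial of degree at most $e$ as $F=\sum_{i=0}^e F_i(x)y^i$ with $\deg F_i\leq e-i$.
By Lagrange interpolation, the values $c_{ij}=F_i(x_j)$ with $i+j\leq e$ can be prescribed freely and determine $F$.

Let $K$ be an iterated Laurent field in variables $w_j$ ($0\leq j\leq e$) and $u_{ij}$ ($i\geq 1$, $j\geq 0$, $i+j\leq e$),
ordered so that $v(u_{1j})>v(u_{2j})>\cdots$ for each $j$.
Choose general numbers $b_0,\dots,b_e\in\bC^*$, and set
$$c_{ij}=(b_j+w_j)\prod_{l=i+1}^{e-j}u_{lj}.$$
These elements are algebraically independent over $\bC$.
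Hence $C_0=\{F=0\}$ is a smooth curve of degree $e$.
All coefficients of $F$ lie in the valuation ring.

Fix $j$ and $1\leq i\leq e-j$. We have $c_{l-1,j}=u_{lj}c_{lj}$ for $1\leq l\leq e-j$, and $c_{e-j,j}$ is a unit.
By the ordering of the variables, the polynomial
$$\frac{F(x_j,u_{ij}z)}{c_{ij}u_{ij}^i}$$
has integral coefficients and reduces to $z^{i-1}(1+z)$.
By Hensel's lemma it has a simple root $z_{ij}\in K$ that reduces to $-1$.
Then $y_{ij}=u_{ij}z_{ij}$ satisfies $v(y_{ij})=v(u_{ij})$. This proves (1).

The reduction of $F$ is a general linear combination of the polynomials
$$y^i\prod_{j<e-i}(x-x_j),\qquad 0\leq i\leq e.$$
The one with $i=0$ defines a reduced curve of degree $e$, so the same is true of the reduction of $F$.
A general complex line meets this curve transversally, and (2) follows from Hensel's lemma.
\end{proof}

\subsection{A nodal curve with large local monodromy}

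Assume $g\geq 1$, and let $e$ be the integer with
\begin{equation}\label{eqn:e}
\frac{e(e-1)}{2}<g\leq\frac{e(e+1)}{2}.
\end{equation}

\begin{proposition}\label{prop:Inertia}
Let $h$ be an integer with $(e+1)/2\leq h\leq e$ and $e+2h+5\leq d$. Put
$$m=he-\frac{h(h-1)}{2}.$$
Then there are an iterated Laurent field $K'$ and a curve $C\in V_{d,g}(K')$
such that the Galois group of the field generated by the nodes of $C$ has a quotient $(\bZ/2)^m$.
\end{proposition}

\begin{proof}
Let $K$ and $C_0$ be as in Lemma \ref{lm:Curve}.
We first build a stable map $\nu:X\to\bP^2$ over $K$. Its components are:
\begin{itemize}
\item the curve $C_0$;
\item for $0\leq j<h$, a copy $D_j$ of $\bP^1$, mapped to the line $x=x_j$ by $s\mapsto(x_j,s^2)$;
\item $a=d-e-2h\geq 5$ general complex lines $\ell_1,\dots,\ell_a$.
\end{itemize}
The total degree is $d$. We glue $C_0$ to $\ell_1$ at one of their $K$-rational intersection points.
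For each pair $(D_j,\ell_i)$, choose one of the two points of $D_j$ over $\ell_i$; it is defined over $\bC$.
These points and the points $\ell_i\cap\ell_{i'}$ are further possible gluing points.
Using all of them would give a connected dual graph with first Betti number
$$(h-1)(a-1)+\binom{a}{2}\geq 2(e-1)+10.$$
By (\ref{eqn:e}), the number $g-(e-1)(e-2)/2$ lies between $0$ and $2e-1$.
So we can use a subset of them for which $X$ is connected of arithmetic genus $g$.
The map $\nu$ has no automorphisms, since the involution $s\mapsto -s$ does not preserve the set of gluing points on $D_j$.

Next we smooth $\nu$. It contracts no component, and it is an embedding near each node of $X$.
Its deformations are therefore governed by its normal sheaf $N$.
There is an exact sequence
$$0\to\bigoplus_\alpha N_\alpha\to N\to\bigoplus_{\text{nodes of }X}T^1\to 0,$$
where the $N_\alpha$ are the normal sheaves of the restrictions of $\nu$ to the components,
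and $T^1$ is the one-dimensional space of first order smoothings of a node.
Modulo torsion, $N_\alpha$ is $\omega_{C_0}(3)$ on $C_0$, has degree $2$ on $D_j$, and has degree $1$ on $\ell_i$.
Hence $H^1(N_\alpha)=0$ for all $\alpha$.
It follows that the moduli space of stable maps is smooth of dimension $3d+g-1$ at $[\nu]$,
and that a general deformation of $\nu$ has smooth source.
Such a deformation is birational onto its image, because $C_0$ has multiplicity one in $\nu_*[X]$.
By Zariski's theorem (see \cite{Har} or \cite[\S 3B]{Har-Mor}),
the general member of a $(3d+g-1)$-dimensional family of integral plane curves of degree $d$ and geometric genus $g$ is nodal.
Since $[\nu]$ is a smooth $K$-point without automorphisms, we can choose a deformation
$$\cX\to\bP^2_{K[[t]]}$$
of $\nu$ whose generic fiber is the normalization of a curve $C\in V_{d,g}(K')$, where $K'=K((t))$.

Finally we compute some of the nodes. Let $0\leq j<h$ and $1\leq i\leq e-j$.
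Let $p=(x_j,y_{ij})\in C_0$, and let $q\in D_j$ be the point $s=\sqrt{y_{ij}}$.
These are smooth points of $X$ with the same image, and the two branches through this image are smooth and transversal.
Hence $\cX\times_{\bP^2}\cX$ is \'etale over $K[[t]]$ at $(p,q)$.
So $(p,q)$ lifts to a pair of points $(P,Q)$ over $K(\sqrt{y_{ij}})[[t]]$ with the same image.
On the generic fiber this image is a node of $C$.
A Galois automorphism over $K'$ that fixes this node preserves $\{P,Q\}$, and therefore preserves $\{p,q\}$.
As $p$ is $K$-rational, it fixes $q$.

Thus the field generated by the nodes of $C$ contains all these elements $\sqrt{y_{ij}}$.
There are $\sum_{j<h}(e-j)=m$ of them.
The values $v(y_{ij})$ are linearly independent modulo $2$,
so the square roots generate an extension of $K'$ with group $(\bZ/2)^m$.
\end{proof}

\subsection{The dimension of the quotient}

\begin{proof}[Proof of Theorem \ref{thm:MRC}]
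The first assertion is Lemma \ref{lm:OnR}. For the bounds we may assume $g\geq 1$.
By (\ref{eqn:Range}) and (\ref{eqn:e}),
$$4(e-1)^2\leq 5e(e-1)<10g<(d-13)^2,$$
so $d>2e+11$. Hence $h=\lceil(e+1)/2\rceil$ satisfies the hypotheses of Proposition \ref{prop:Inertia}.
The expression for $m$ increases with $h$ for $h\leq e$. By Lemma \ref{lm:Fixed},
$$\dim R\geq m\geq\frac{(e+1)(3e+1)}{8}\geq\frac34\cdot\frac{e(e+1)}{2}\geq\frac{3g}{4}.$$
If $18g\leq(d-8)^2$, then $9(e-1)^2<(d-8)^2$, so $d>3e+5$.
We can then take $h=e$, and obtain $\dim R\geq e(e+1)/2\geq g$.
\end{proof}

\section{Curves with Labelled Branches}

In this section we prove Theorem \ref{thm:Branches}.
The map $\Sigma^+_{d,g}\to\Sigma_{d,g}$ is a torsor under the group $A=(\bZ/2)^\delta$,
whose $i$-th factor exchanges the two branches at the $i$-th node.

\begin{lemma}\label{lm:Plus}
If $\delta\geq 1$, then $\Sigma^+_{d,g}$ is irreducible.
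\end{lemma}

\begin{proof}
The closure of $V_{d,g}$ contains curves with one ordinary cusp and $\delta-1$ nodes.
At such a curve the system of all curves of degree $d$ maps submersively
to the product of the versal deformation spaces of the singular points \cite{Dia-Har}.
So we can keep the nodes and deform the cusp to $y^2=x^2(x+t)$.
The new node has tangents $y=\pm\sqrt{t}\,x$.
A loop around $t=0$ exchanges them, and acts trivially on all other branches.
By Lemma \ref{lm:Monodromy}, the conjugates of this element of the monodromy group generate $A$.
Together with Lemma \ref{lm:Monodromy}, this shows that the monodromy group is $A\rtimes S_\delta$.
It acts transitively on the fibers of $\Sigma^+_{d,g}\to V_{d,g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Branches}]
The hypothesis $6g\leq d^2-15d+36$ is equivalent to $\delta\geq 2n+1$, and for $d\geq 4$ it forces $d\geq 12$.
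Hence $\delta\geq 6d-17>d/2+1$.
By Lemma \ref{lm:Rigid}, a projective transformation that fixes all the nodes is trivial.
It follows that $A\times\PGL_3$ acts on $\Sigma^+_{d,g}$ with trivial stabilizers.

By Lemma \ref{lm:Plus} and Rosenlicht's theorem, the field $\bC(\Sigma^+_{d,g})^{\PGL_3}$
therefore has a smooth projective model $W^+$ of dimension $n$ on which $A$ acts faithfully.
The rank of $A$ is $\delta>2n$.
By Proposition \ref{prop:Chi}, $W^+$ carries a nonzero holomorphic form of positive degree.
Its pullback to a smooth projective model of $\Sigma^+_{d,g}$ is the required form.
\end{proof}

\end{document}
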